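# Free energy and zeros of hierarchical random energy models at complex temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Klimovsky computed the complex-temperature free energy of the generalized random energy model (GREM) with a fixed number of strictly ordered levels. They conjectured a seven-phase formula for the continuous random energy model (CREM). We prove a finite-size version of their theorem with absolute constants, valid for any number of levels, any branching numbers and variances, and every complex temperature. It implies the CREM conjecture for every covariance profile, concave or not, with almost sure convergence at rate $\sqrt{(\log n)/n}$. We also determine the limiting distribution of the complex zeros of the CREM partition function.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$, integers $N_1,\dots,N_d\ge2$, variances $v_1,\dots,v_d\ge0$ and correlations $\rho_1,\dots,\rho_d\in[-1,1]$. Consider the rooted tree of depth $d$ in which every vertex at level $k-1$ has $N_k$ children. Each vertex $u$ at level $|u|=k\ge1$ carries an independent centered Gaussian vector $(\xi_u,\tilde\xi_u)$ with both variances $v_k$ and correlation $\rho_k$.

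For $\beta=\sigma+i\tau$, put $w_u=\exp(\sigma\xi_u+i\tau\tilde\xi_u)$. Let $\Pi_u$ be the product of the weights $w$, and $X_u$ the sum of the variables $\xi$, along the path from the root to $u$. The partition function is
$$Z=\sum_{|u|=d}\Pi_u .$$
If all $\rho_k=1$, then $Z=\sum_{|u|=d}e^{\beta X_u}$ is the GREM partition function, an entire function of $\beta$.

The **CREM** of Bovier and Kurkova [3] is the case
$$d=n,\qquad N_k=N,\qquad v_k=nA(k/n)-nA((k-1)/n),$$
where $A:[0,1]\to[0,\infty)$ is nondecreasing and $A(0)=0$. We then write $Z_n$ for $Z$ and put $h=\log N$.

Define
$$\lambda(\beta)=\begin{cases}\frac12(|\sigma|+|\tau|)^2,&|\tau|\le|\sigma|,\\ |\beta|^2,&|\tau|\ge|\sigma|,\end{cases}
\qquad
\varphi(\beta)=\begin{cases}
1+\frac12(\sigma^2-\tau^2),&\lambda(\beta)\le1,\\
\frac12+\sigma^2,&\lambda(\beta)\ge1,\ 2\sigma^2\le1,\\
\sqrt2\,|\sigma|,&\lambda(\beta)\ge1,\ 2\sigma^2\ge1.
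\end{cases}$$
The continuous function $\varphi$ is the free energy of the complex random energy model. Its three cases are the expectation (E), fluctuation (F) and glassy (G) phases.

### 1.2 Previous results

* **One level.** Derrida [4] found the free energy and the zeros. Kabluchko and Klimovsky [9] gave rigorous proofs.
* **Finitely many levels.** Let $d$ be fixed, $N_k\sim\alpha_k^n$ and $v_k=nc_k$, with $c_k/\log\alpha_k$ positive and strictly decreasing. Kabluchko and Klimovsky [10, Theorems 2.1 and 2.3] proved that $n^{-1}\log|Z|$ converges, in probability and in $L^q$, to the sum of the one-level free energies. They also found the limiting zeros and the fluctuations. This confirmed replica predictions of Takahashi [12].
* **Linear profile.** Derrida, Evans and Speer [5] and Medina-Espinosa and Moreno Flores [11] treated i.i.d. complex weights on regular trees. Hartung and Klimovsky [8] treated branching Brownian motion.
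* **Weak correlations.** Fels, Hartung and Klimovsky [6] treated the CREM on a Galton–Watson tree when $A(s)<sA(1)$ on $(0,1)$, under regularity assumptions. As in the linear case, the phase diagram is that of one level.

For concave $A$, a formula with seven phases was derived heuristically in [10, §2.10]. As explained there, the Gaussian comparison argument used at real temperature in [3] is unavailable for complex $\beta$. The conjecture is recorded as open in [6], and I know of no later proof.

### 1.3 New results

Put $h_k=\log N_k$, $H_k=\sum_{j\le k}h_j$ and $V_k=\sum_{j\le k}v_j$. Let $\hat V$ be the least concave majorant of the points $(H_k,V_k)$, $0\le k\le d$, and let $a_k$ be its slope on $[H_{k-1},H_k]$. Set
$$\mathcal P=\sum_{k=1}^d h_k\,\varphi(\beta\sqrt{a_k}),\qquad K=2+H_d+|\beta|^2V_d .$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all choices of $d,(N_k),(v_k),(\rho_k)$, all $\beta\in\mathbb C$ and all $x>0$,*
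$$\mathbb P\big(\big|\log|Z|-\mathcal P\big|>x\big)\le CK^C\exp\Big(-\frac{cx^2}{K+x}\Big).$$
*In particular, $\|\log|Z|-\mathcal P\|_{L^q}\le C_q\sqrt{K\log K}$ for $1\le q<\infty$.*

For fixed $d$, this recovers [10, Theorem 2.1], removes the ordering assumption and gives almost sure convergence. It also proves the free energy formula for correlated real and imaginary parts suggested in [10, §2.11].

In this generality the error is optimal up to the factor $\sqrt{\log K}$. To see this, take $d=n$, $N_k=2$, $v_1=n$ and $v_k=0$ for $k>1$. Then $Z=2^{n-1}(w_1+w_2)$, and for fixed $\beta$ with $\sigma\ne0$, $\log|Z|$ fluctuates on the scale $\sqrt n\asymp\sqrt K$.

For the CREM, let $\hat A$ be the least concave majorant of $A$, and put
$$p(\beta)=h\int_0^1\varphi\Big(\beta\sqrt{\hat A'(s)/h}\Big)\,ds .$$

**Theorem 2.** *For every nondecreasing $A$ with $A(0)=0$, every choice of correlations and every $\beta\in\mathbb C$,*
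$$\frac1n\log|Z_n|=p(\beta)+O\Big(\sqrt{\frac{\log n}{n}}\Big).$$
*This holds almost surely, under any coupling of the $Z_n$. It also holds in $L^q$ for $1\le q<\infty$, uniformly for $\beta$ in compact sets.*

For concave $A$, $p$ is the function conjectured in [10, §2.10]. Indeed, let $\theta(s)=\sqrt{2h/\hat A'(s)}$. Level $s$ contributes

* the glassy term if $\theta(s)<\min(2|\sigma|,|\sigma|+|\tau|)$;
* the fluctuation term if $2|\sigma|<\theta(s)<\sqrt2|\beta|$;
* the expectation term if $\theta(s)^2>2\lambda(\beta)$.

The seven phases correspond to the nonempty subsets of $\{G,F,E\}$.

To describe the zeros, let $\mu$ be the image of the measure $\hat A'(s)\,ds$ under $\theta(\cdot)$. It is a finite measure on $(0,\infty)$. For $\theta>0$, let $\Xi_\theta$ be the sum of three measures:

* $2$ times area on $\{2|\sigma|<\theta<\sqrt2|\beta|\}$;
* $\theta/\sqrt2$ times length on $\{\sqrt2|\beta|=\theta,\ |\tau|>|\sigma|\}$;
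* $\sqrt2|\tau|$ times length on $\{|\sigma|+|\tau|=\theta,\ |\tau|<|\sigma|\}$.

Put $\Xi=\int\Xi_\theta\,\mu(d\theta)$.

**Theorem 3.** *Consider the CREM with all $\rho_k=1$. Let $\mathcal N_n$ count the zeros of $Z_n$ with multiplicity.*

*(a) Almost surely, $n^{-1}\mathcal N_n\to\Xi/(2\pi)$ vaguely. Moreover, if $f\in C^2(\mathbb C)$ is supported in $\{|\beta|\le R\}$, $n\ge2$ and $1\le q<\infty$, then*
$$\Big\|\int f\,d\mathcal N_n-\frac n{2\pi}\int f\,d\Xi\Big\|_{L^q}\le C_{q,R,N,A(1)}\sqrt{n\log n}\int|\Delta f| .$$

*(b) On the positive real axis, $\operatorname{supp}\Xi$ coincides with $\operatorname{supp}\mu$. If $\mu$ has a density $\mu'$, then $\Xi$ has the density*
$$\begin{cases}2|\tau|\,\mu'(|\sigma|+|\tau|),&|\tau|<|\sigma|,\\[2pt]
2\mu\big((2|\sigma|,\sqrt2|\beta|)\big)+\sqrt2|\beta|\,\mu'(\sqrt2|\beta|),&|\tau|>|\sigma|.\end{cases}$$

*(c) Suppose that $a_*=\sup_{s>0}A(s)/(hs)$ is positive and finite. Then $\sup_n\mathbb E\,\mathcal N_n(\Gamma)<\infty$ for every compact subset $\Gamma$ of $\Omega=\{\beta:a_*\lambda(\beta)<1\}$.*

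For example, let $A\in C^2[0,1]$ with $A'>0>A''$. Then the zeros have positive area density in the phase GE, where this density vanishes for every finite GREM. They accumulate at every point of the real interval $[\theta(0),\theta(1)]$. Since $\int|\Delta f|$ is invariant under dilations, (a) also gives a local law on scales much larger than $(n^{-1}\log n)^{1/4}$, wherever the density is continuous and positive.

We do not determine limit laws for the fluctuations of $Z_n$, and we do not treat random trees.

### 1.4 Method

The main difficulty is to exclude cancellation in $Z$. We cut the tree at a level depending on $x$. The subtrees hanging from the cut lie strictly inside the expectation phase, and we prove a uniform negative-moment bound for them (Lemma 8). An anti-concentration inequality at the cut then bounds $|Z|$ from below by a partition function at the *real* inverse temperature $2\sigma$. Unlike [6, 8, 10], we need no distributional limit theorem, so phase boundaries require no separate treatment.

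Several ingredients are borrowed. Fractional moments and the comparison of $|Z|^2$ with $\sum|\Pi_u|^2$ appear in [5]. The martingale estimate follows Biggins [2]. Section 3 is a quantitative form of the real-temperature theory [3, 7], using the standard combination of a truncated second moment with concentration. The passage from free energy to zeros follows [4, 9, 10], and Jensen's formula is used as in [1].

## 2. Preliminaries

In Sections 2–5, $c$ and $C$ denote absolute constants. Changing the signs of $\xi$ or $\tilde\xi$, we may assume $\sigma,\tau\ge0$. If $\beta=0$ then $\log Z=\mathcal P$, so we assume $\beta\ne0$. Note that $d\le2K$. We write $\|Y\|_r=(\mathbb E|Y|^r)^{1/r}$ for all $r>0$.

A weight $w$ at level $k$ satisfies
$$\|w\|_r=e^{r\sigma^2v_k/2},\qquad|\mathbb Ew|=e^{(\sigma^2-\tau^2)v_k/2},\qquad\mathbb E|w-\mathbb Ew|^2=e^{2\sigma^2v_k}\big(1-e^{-|\beta|^2v_k}\big).\tag{1}$$
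Let $\mathcal F_k$ be generated by the first $k$ levels. Let $W_u$ be the partition function of the subtree rooted at $u$, so that $Z=\sum_{|u|=k}\Pi_uW_u$. The variables $W_u$ with $|u|=k$ are i.i.d. and independent of $\mathcal F_k$, and
$$m_k:=|\mathbb EW_u|=\exp\sum_{j>k}\Big(h_j+\tfrac12(\sigma^2-\tau^2)v_j\Big).$$

**Standard inequalities.** Put
$$F_k(r)=\frac1r\log\sum_{|u|=k}|\Pi_u|^r .$$
As a function of the underlying standard Gaussian variables, $F_k(r)$ is $\sigma\sqrt{V_k}$-Lipschitz. Gaussian concentration gives
$$\mathbb P\big(\pm(F_k(r)-\mathbb EF_k(r))\ge x\big)\le e^{-x^2/(2K)}.\tag{2}$$
The von Bahr–Esseen inequality [13] states that independent centered complex variables satisfy
$$\mathbb E\Big|\sum Y_i\Big|^r\le C\sum\mathbb E|Y_i|^r,\qquad1\le r\le2.\tag{3}$$
We also use the Berry–Esseen inequality. If independent real variables $Y_i$ have total variance $s^2>0$, the distribution function of their sum differs from the matching Gaussian one by at most $Cs^{-3}\sum\mathbb E|Y_i-\mathbb EY_i|^3$.

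**The concave majorant.** We have $a_1\ge\dots\ge a_d\ge0$. Call $k$ a *corner* if $k\in\{0,d\}$ or $a_k>a_{k+1}$. The gaps $\delta_k=\hat V(H_k)-V_k$ are nonnegative and vanish at corners, and $v_k=a_kh_k-\delta_k+\delta_{k-1}$. In particular, $v_k\ge a_kh_k$ at every corner $k\ge1$. Summation by parts gives, for any function $\chi$, any corner $j$ and any $k>j$,
$$\sum_{i=j+1}^k\chi(a_i)v_i=\sum_{i=j+1}^k\chi(a_i)a_ih_i-\chi(a_k)\delta_k.\tag{4}$$

**One-level functions.** Write $\lambda=\lambda(\beta)$, so that $|\beta|^2/2\le\lambda\le|\beta|^2$. For $a\ge0$ and $r>0$, set
$$G(r,a)=\frac1r+\frac{r\sigma^2a}2,\qquad\mathcal E(a)=1+\frac{(\sigma^2-\tau^2)a}2,\qquad\gamma(r)=\frac{(r-1)\sigma^2+\tau^2}2 .$$
Then
$$G(r,a)-\mathcal E(a)=\gamma(r)a-(1-1/r).\tag{5}$$
The minimum of $G(\cdot,a)$ on $(0,2]$ is attained at $\bar r(a)=\min\{2,\sqrt{2/(\sigma^2a)}\}$. Call this minimum $g(a)$. It equals $\frac12+\sigma^2a$ if $2\sigma^2a\le1$, and $\sigma\sqrt{2a}$ otherwise. Hence
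$$\psi(a):=\varphi(\beta\sqrt a)=\begin{cases}\mathcal E(a),&\lambda a\le1,\\ g(a),&\lambda a\ge1.\end{cases}\tag{6}$$
For $r>1$ we have $\gamma(r)/(1-1/r)=\frac12\big(|\beta|^2+(r-1)\sigma^2+\tau^2/(r-1)\big)$. The infimum of this expression over $(1,2]$ is $\lambda$. With $r_*=\min\{2,1+\tau/\sigma\}$, we obtain
$$\gamma(r)\ge\lambda(1-1/r)\quad(1\le r\le2),\qquad\gamma(r_*)=\lambda(1-1/r_*).\tag{7}$$

## 3. Two estimates at real temperature

**Lemma 4.** *If $0<r_1\le\dots\le r_k\le r$, then*
$$\mathbb EF_k(r)\le\sum_{j\le k}\Big(\frac{h_j}{r_j}+\frac{r_j\sigma^2v_j}2\Big).$$

*Proof.* Let $T_j$ be the $\ell^r$-norm of the products of weights along the paths from a given level-$j$ vertex to level $k$. Thus $T_k=1$ and $T_0=e^{F_k(r)}$. The variable $T_{j-1}$ is the $\ell^r$-norm of $N_j$ independent copies of $|w|T_j$, where $w$ is a level-$j$ weight independent of $T_j$. The $\ell^r$-norm is at most the $\ell^{r_j}$-norm, so
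$$\|T_{j-1}\|_{r_j}\le e^{h_j/r_j+r_j\sigma^2v_j/2}\|T_j\|_{r_j}.$$
Iterate using $\|T_j\|_{r_j}\le\|T_j\|_{r_{j+1}}$, and conclude with $\mathbb E\log T_0\le\log\|T_0\|_{r_1}$. ∎

**Lemma 5.** *If $t\ge1$ is a corner, then*
$$\mathbb EF_t(2)\ge\sum_{k\le t}h_kg(a_k)-C\sqrt{K\log K}.$$

*Proof.* Put $r_j=\bar r(a_j)$ and $I_k=\sum_{j\le k}r_j^2\sigma^2v_j$. Since $r_j^2\sigma^2a_j\le2$, (4) gives $I_k\le2H_k$. Denote by $u_j$ the ancestor of $u$ at level $j$, and set
$$L_u=\sum_{j\le|u|}r_j\sigma\xi_{u_j}-\tfrac12I_{|u|},\qquad Y_u=2\sigma X_u-L_u .$$

Fix $u$ with $|u|=t$, and let $\mathbb Q$ have density $e^{L_u}$ with respect to $\mathbb P$. Under $\mathbb Q$, the $\xi_{u_j}$ are independent Gaussian variables with means $r_j\sigma v_j$ and variances $v_j$. So $(L_{u_k})_k$ has the law of $(I_k/2+B_{I_k})_k$, where $B$ is a standard Brownian motion. Also, $Y_u$ is Gaussian with variance at most $4K$ and mean
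$$y=\sum_{j\le t}(2r_j-r_j^2/2)\sigma^2v_j .$$
For each $j$, either $r_j=2$ or $r_j^2\sigma^2a_j=2$. In both cases $1+(2r_j-r_j^2/2)\sigma^2a_j=2g(a_j)$. Since $t$ is a corner, (4) gives
$$H_t+y=2\sum_{j\le t}h_jg(a_j).$$

Let $z=8\sqrt{K\log K}$. Call $u$ *good* if $L_{u_k}\le H_k+1$ for all $k\le t$ and $Y_u\ge y-z$. By the reflection principle and $K\ge2$,
$$p_0:=\mathbb Q(u\text{ is good})\ge\mathbb P(|B_{2K}|\le1)-K^{-8}\ge\frac1{3\sqrt K}.$$

Let $M=e^{-H_t}\sum_{|u|=t}e^{L_u}\mathbf 1_{\{u\text{ good}\}}$, so that $\mathbb EM=p_0$. If the last common ancestor of $u$ and $u'$ is at level $k$, then
$$\mathbb E\big[e^{L_u}\mathbf 1_{\{u\text{ good}\}}e^{L_{u'}}\big]=\mathbb E\big[e^{L_u}\mathbf 1_{\{u\text{ good}\}}e^{L_{u_k}}\big]\le e^{H_k+1}p_0 .$$
For each $u$ there are at most $e^{H_t-H_k}$ such vertices $u'$. Hence $\mathbb EM^2\le e(t+1)p_0$, and the Paley–Zygmund inequality gives $\mathbb P(M\ge p_0/2)\ge cK^{-3/2}$. On this event,
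$$e^{2F_t(2)}=\sum_{|u|=t}e^{L_u+Y_u}\ge\tfrac12p_0\,e^{H_t+y-z}.$$
By (2), a value that $F_t(2)$ reaches with probability at least $cK^{-3/2}$ is at most $\mathbb EF_t(2)+C\sqrt{K\log K}$. The lemma follows. ∎

## 4. The upper bound

Let $D_k=\mathbb E[Z\mid\mathcal F_k]-\mathbb E[Z\mid\mathcal F_{k-1}]$ and $b_k=\min\{1,|\beta|^2v_k\}$.

**Lemma 6.** *For $1\le r\le2$,*
$$\mathbb E\big[|D_k|^r\mid\mathcal F_{k-1}\big]^{1/r}\le C\sqrt{b_k}\;m_k\exp\Big(F_{k-1}(r)+\frac{h_k}r+\frac{r\sigma^2v_k}2\Big),\tag{8}$$
$$\Big\|\frac Z{\mathbb EZ}-1\Big\|_r\le C\sum_{k=1}^d\sqrt{b_k}\,\exp\big(\gamma(r)V_k-(1-1/r)H_k\big).\tag{9}$$

*Proof.* A level-$k$ weight satisfies $\|w-\mathbb Ew\|_r\le C\sqrt{b_k}\|w\|_r$. If $b_k=1$, this is the triangle inequality. Otherwise it follows from the variance formula in (1) and $\|w\|_r\ge1$. Now
$$D_k=\sum_{|u|=k}\Pi_{u_{k-1}}(w_u-\mathbb Ew_u)\,\mathbb EW_u ,$$
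so (3), applied conditionally, gives (8).

Taking expectations, $\|D_k\|_r\le C\sqrt{b_k}\,m_k\exp(H_k/r+r\sigma^2V_k/2)$. Divide by $m_0=|\mathbb EZ|$ and sum over $k$ to get (9). ∎

We now bound $|Z|$ from above. Let
$$s=\#\{k:\sigma^2a_k>2\},\qquad t=\#\{k:\lambda a_k>1\}.$$
Both are corners, and $s\le t$. Put $r_k=\bar r(a_k)$ for $k\le t$, and $r_k=r_*$ for $k>t$. Since $\lambda a>1$ implies $\bar r(a)\le r_*$, the sequence $(r_k)$ is nondecreasing. Moreover, $r_k$ is a function of $a_k$, and $r_k<1$ exactly when $k\le s$. Define
$$U_k=\log m_k+\sum_{j\le k}\Big(\frac{h_j}{r_j}+\frac{r_j\sigma^2v_j}2\Big)=\log m_0+\sum_{j\le k}\big(\gamma(r_j)v_j-(1-1/r_j)h_j\big).$$

We claim that $U_k\le\mathcal P$ for $s\le k\le d$. We have $\delta_s=0$, and $\gamma(r_k)\ge0$ for $k>s$. So for $k\ge s$, (4) gives
$$U_k\le\hat U_k:=\sum_{j\le d}h_j\mathcal E(a_j)+\sum_{j\le k}h_j\big(\gamma(r_j)a_j-(1-1/r_j)\big).$$
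By (7), the terms of the last sum are nonnegative for $s<j\le t$ and nonpositive for $j>t$. Thus $\hat U_k\le\hat U_t$. By (5) and (6), $\hat U_t=\mathcal P$, which proves the claim.

Write $Z=\mathbb E[Z\mid\mathcal F_s]+\sum_{k>s}D_k$. The first term has modulus at most $m_se^{F_s(1)}$. By Lemma 4 and (2), this exceeds $e^{U_s+x}$ with probability at most $e^{-x^2/(2K)}$.

For $k>s$, the same two results show that the right side of (8), with $r=r_k$, is at most $Ce^{U_k+x}$ outside an $\mathcal F_{k-1}$-measurable event of probability at most $e^{-x^2/(2K)}$. The conditional Markov inequality gives
$$\mathbb P(|D_k|>e^{\mathcal P+2x})\le e^{-x^2/(2K)}+Ce^{-x}.$$
A union bound yields
$$\mathbb P\big(\log|Z|>\mathcal P+2x+\log(d+1)\big)\le CK\big(e^{-x^2/(2K)}+e^{-x}\big).\tag{10}$$

## 5. The lower bound

### 5.1 Anti-concentration

**Lemma 7.** *Let $(\xi,\tilde\xi)$ be a centered Gaussian vector with both variances $v$, and suppose $b=|\beta|^2v\in(0,1]$. Let $\omega_i$ be independent copies of $\omega=e^{\sigma\xi+i\tau\tilde\xi}$. For any finite complex sequence with $\sum|c_i|^2=1$ and any $\varepsilon>0$,*
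$$\mathbb P\Big(\Big|\sum c_i\omega_i\Big|\le\varepsilon\sqrt b\Big)\le C\varepsilon^{1/3}.$$

*Proof.* Assume $\varepsilon\le1$. Denote the probability by $Q$, and put $c_*=\max|c_i|$.

By (1), $\mathbb E|\omega-\mathbb E\omega|^2\ge b/2$. So the real or the imaginary part of $\sum c_i\omega_i$ has variance at least $b/4$. The inequality $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$ gives $\mathbb E|\omega-\mathbb E\omega|^3\le Cb^{3/2}$. Since $\sum|c_i|^3\le c_*$, the Berry–Esseen inequality yields
$$Q\le C(\varepsilon+c_*).\tag{11}$$

Next we show that, for all $z\in\mathbb C$ and $\delta>0$,
$$\mathbb P(|\omega-z|\le\delta\sqrt b)\le C\sqrt\delta.\tag{12}$$
We may assume $\delta\le1$. One of the following cases applies.

* If $\sigma^2v\ge b/2$, the lognormal variable $|\omega|$ has density at most $C/\sqrt b$, which gives (12).
* If $|z|\le2\sqrt\delta$, the event forces $|\omega|\le3\sqrt\delta$. This has probability at most $3\sqrt\delta\,\mathbb E|\omega|^{-1}\le C\sqrt\delta$.
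* If $\tau^2v\ge b/2$ and $|z|>2\sqrt\delta$, the event confines $\arg\omega$ to an arc of length at most $C\sqrt{\delta b}$. The density of $\tau\tilde\xi$ modulo $2\pi$ is at most $C/\sqrt b$, which gives (12).

Condition on all the $\omega_i$ except one with $|c_i|=c_*$. Then (12) gives $Q\le C\sqrt{\varepsilon/c_*}$. Use this bound if $c_*\ge\varepsilon^{1/3}$, and (11) otherwise. ∎

**Splitting a level.** Let $1\le k\le d$ and $0<b\le b_k$. Write each Gaussian vector at level $k$ as the sum of two independent ones, with variances $v_k-b/|\beta|^2$ and $b/|\beta|^2$ and the same correlation $\rho_k$. This gives a factorization $\Pi_u=\Pi'_u\omega_u$ for $|u|=k$, with $\omega_u$ as in Lemma 7. The families $(\Pi_u')$, $(\omega_u)$ and $(W_u)$ are independent. Conditioning on the first and third, we obtain
$$\mathbb P\Big(|Z|^2<\varepsilon^2b\sum_{|u|=k}|\Pi_u'|^2|W_u|^2\Big)\le C\varepsilon^{1/3}.\tag{13}$$

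### 5.2 A negative moment in the expectation phase

**Lemma 8.** *Let $0<\eta\le1/4$ and $1\le r\le2$. Suppose that*
$$\kappa_k:=\gamma(r)V_k-(1-1/r)H_k\le-\eta H_k\qquad(0\le k\le d).$$
*Then $\mathbb E\,|Z/\mathbb EZ|^{-\eta/12}\le Cd$.*

*Proof.* The hypothesis forces $r>1$. Together with (7) and $\lambda\ge|\beta|^2/2$, it gives $|\beta|^2V_k\le2H_k$. We shall prove that
$$\mathbb P\big(|Z|<\tfrac12m_0e^{-6L}\big)\le Cd\,e^{-\eta L}\qquad(L>0).\tag{14}$$
This suffices. Indeed, $Y=\log(m_0/(2|Z|))$ then satisfies
$$\mathbb Ee^{\eta Y/12}\le1+Cd\int_0^\infty\frac\eta{12}e^{\eta y/12}e^{-\eta y/6}\,dy=1+Cd .$$

Let $\ell$ be the largest $k\ge1$ with $\sqrt{b_k}\,e^{\kappa_k}\ge e^{-\eta L}$. Put $\ell=0$ if there is no such $k$. Applying (9) to the subtree rooted at a level-$\ell$ vertex $u$ gives
$$\Big\|\frac{W_u}{\mathbb EW_u}-1\Big\|_r\le C\sum_{k>\ell}\sqrt{b_k}\,e^{\kappa_k-\kappa_\ell}\le Cd\,e^{-\eta L-\kappa_\ell}.$$
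Average over the $e^{H_\ell}$ vertices at level $\ell$. By (3),
$$\Big\|e^{-H_\ell}\sum_{|u|=\ell}\frac{W_u}{\mathbb EW_u}-1\Big\|_r\le Cd\,e^{-\eta L-\kappa_\ell-(1-1/r)H_\ell}=Cd\,e^{-\eta L-\gamma(r)V_\ell}\le Cd\,e^{-\eta L}.$$
So, outside an event of probability at most $Cd\,e^{-\eta L}$, some vertex $u$ at level $\ell$ satisfies $|W_u|\ge m_\ell/2$. If $\ell=0$, this proves (14).

Suppose $\ell\ge1$. The definition of $\ell$ and the hypothesis give $H_\ell\le L$ and $\sqrt{b_\ell}\ge e^{-L}$. Consequently $|\beta|^2V_\ell\le2L$ and $m_\ell\ge m_0e^{-2L}$.

Split level $\ell$ with $b=b_\ell$. Let $u^*$ be the first vertex, in a fixed order, with $|W_{u^*}|\ge m_\ell/2$. Its choice is independent of $(\Pi_u')$. Each $\log|\Pi_u'|$ is a centered Gaussian variable of variance at most $2L$. Therefore $|\Pi'_{u^*}|\ge e^{-2L}$ except with probability at most $e^{-L}$.

Apply (13) with $\varepsilon=e^{-L}$ and keep only the term $u^*$. We get
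$$|Z|\ge e^{-L}\sqrt{b_\ell}\;e^{-2L}\,\frac{m_\ell}2\ge\frac12m_0e^{-6L},$$
except with probability at most $Cd\,e^{-\eta L}+e^{-L}+Ce^{-L/3}$. This proves (14). ∎

### 5.3 Proof of Theorem 1

Fix $x>0$ and put $\eta=x/(4(K+x))<1/4$. The function
$$J(a)=\min_{1\le r\le2}\big(\gamma(r)a-(1-1/r)\big)$$
is nondecreasing. Hence $t=\#\{k:J(a_k)>-\eta\}$ is a corner. We cut the tree at this level.

*Levels after the cut.* Suppose $t<d$, and let $r$ attain the minimum in $J(a_{t+1})$. For $k\ge t$ we have $V_k-V_t\le a_{t+1}(H_k-H_t)$, so
$$\gamma(r)(V_k-V_t)-(1-1/r)(H_k-H_t)\le-\eta(H_k-H_t).$$
Lemma 8, applied to the subtrees, gives
$$\mathbb E\,(|W_u|/m_t)^{-\eta/12}\le CK\qquad(|u|=t).\tag{15}$$
This is trivially true when $t=d$. For $k>t$, $J(a_k)<0$ and (7) imply $\lambda a_k<1$. So by (4) and (6), $\log m_t=\sum_{k>t}h_k\psi(a_k)$.

*Levels up to the cut.* For $k\le t$ we have $g(a_k)\ge\psi(a_k)-\eta$. If $\lambda a_k\ge1$, this follows from (6). If $\lambda a_k<1$, then $\bar r(a_k)>1$, so (5) gives $g(a_k)-\mathcal E(a_k)=J(a_k)>-\eta$. Therefore
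$$\sum_{k\le t}h_kg(a_k)+\log m_t\ge\mathcal P-\eta H_d\ge\mathcal P-x.\tag{16}$$

We now show that
$$\mathbb P\big(\log|Z|<\mathcal P-4x-C\sqrt{K\log K}\big)\le CK\exp\Big(-\frac{x^2}{48(K+x)}\Big).\tag{17}$$
If $t=0$, this follows from (15), (16) and Markov's inequality.

Let $t\ge1$. Taking $r=2$ in $J(a_t)>-1/4$ gives $|\beta|^2a_t>1/2$. Since $t$ is a corner,
$$|\beta|^2v_t\ge|\beta|^2a_th_t>\tfrac12\log2>\tfrac13 .$$
We may therefore split level $t$ with $b=1/3$. Put
$$F'=\frac12\log\sum_{|u|=t}|\Pi_u'|^2,\qquad p_u=|\Pi_u'|^2e^{-2F'},\qquad S=\sum_{|u|=t}p_u\frac{|W_u|^2}{m_t^2}.$$
We use three estimates.

1. By (13) with $\varepsilon=e^{-x}$, except with probability at most $Ce^{-x/3}$,
$$\log|Z|\ge F'+\log m_t+\tfrac12\log S-x-\tfrac12\log3 .$$
2. Jensen's inequality in the variables $\omega_u$ gives $\mathbb EF_t(2)\le\mathbb EF'+\frac13$. The bound (2) also applies to $F'$. So by Lemma 5, except with probability at most $e^{-x^2/(2K)}$,
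$$F'\ge\sum_{k\le t}h_kg(a_k)-C\sqrt{K\log K}-x .$$
3. The $p_u$ sum to $1$ and are independent of the $W_u$. Convexity of $y\mapsto y^{-\eta/24}$ and (15) give $\mathbb ES^{-\eta/24}\le CK$. Hence $\frac12\log S\ge-x$ except with probability at most $CKe^{-\eta x/12}$.

Together with (16), these prove (17).

By (10) and (17), there is an absolute constant $C_0$ such that
$$\mathbb P\big(\big|\log|Z|-\mathcal P\big|>4x+C_0\sqrt{K\log K}\big)\le CK\exp\Big(-\frac{x^2}{48(K+x)}\Big).$$
For a deviation $y\ge2C_0\sqrt{K\log K}$, take $x=y/8$. For smaller $y$, the bound in Theorem 1 exceeds $1$ once $C$ is large enough. Integrating the tail bound gives the $L^q$ estimate. ∎

## 6. Proof of Theorem 2

For the CREM, $K=2+n(h+|\beta|^2A(1))$. We prove the deterministic estimate
$$|\mathcal P-np(\beta)|\le8|\beta|\sqrt{nhA(1)}.\tag{18}$$
The $L^q$ statement then follows from Theorem 1. The almost sure statement follows from the Borel–Cantelli lemma, taking $x$ to be a large multiple of $\sqrt{n\log n}$.

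As before, assume $\sigma,\tau\ge0$ and $\beta\neq0$. By (6),
$$\psi'(a)=\tfrac12(\sigma^2-\tau^2)\quad(a<1/\lambda),\qquad\psi'(a)=\min\{\sigma^2,\sigma/\sqrt{2a}\}\quad(a>1/\lambda).$$
So $\psi'(a)=\nu((a,\infty))$ almost everywhere, for a finite signed measure $\nu$ on $[1/\lambda,\infty)$. Since $\psi$ is continuous and $\psi(0)=1$,
$$\psi(a)=1+\int\min(a,z)\,\nu(dz).\tag{19}$$
For $y\ge1/\lambda$ we have $|\nu|((y,\infty))\le\sigma/\sqrt{2y}$. The total mass of $|\nu|$ is at most $\frac52|\beta|^2\le\frac52|\beta|\sqrt{2\lambda}$. Hence
$$|\nu|((y,\infty))\le4|\beta|/\sqrt y\qquad(y>0).\tag{20}$$

For $z>0$ we have
$$\sum_{k=1}^nh\min(a_k,z)=n\min_{0\le k\le n}\big(zhk/n+A(1)-A(k/n)\big),$$
$$nh\int_0^1\min(\hat A'(s)/h,z)\,ds=n\inf_{0\le s\le1}\big(zhs+A(1)-A(s)\big).$$
With the respective concave majorant in place of $A$ on the right, each identity holds because the slopes are nonincreasing. Replacing the majorant by $A$ does not change the infimum, since a function and its least concave majorant have the same affine majorants.

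Both right sides lie in $[0,nA(1)]$. They differ by at most $zh$, as one sees by rounding $s$ up to a multiple of $1/n$. By (19) and (20),
$$|\mathcal P-np(\beta)|\le\int\min(zh,nA(1))\,|\nu|(dz)=h\int_0^{nA(1)/h}|\nu|((y,\infty))\,dy\le8|\beta|\sqrt{nhA(1)} .$$
This is (18). ∎

## 7. Proof of Theorem 3

**(a)** Put $\varphi_\theta(\beta)=\frac12\theta^2\varphi(\sqrt2\beta/\theta)$. Its distributional Laplacian is $\Xi_\theta$; this is the one-level computation of [4] and [10, §14.3].

To check it, note that $\varphi_\theta$ is harmonic in phases E and G, has Laplacian $2$ in phase F, and is $C^1$ across the boundary between F and G. The F and G expressions minus the E expression are, respectively,
$$\tfrac12|\beta|^2-\tfrac14\theta^2\qquad\text{and}\qquad\tfrac12\big(\tau^2-(\theta-|\sigma|)^2\big).$$
Their normal derivatives on the corresponding boundaries are $\theta/\sqrt2$ and $\sqrt2|\tau|$. Green's formula gives $\Delta\varphi_\theta=\Xi_\theta$.

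By the definition of $\mu$,
$$p(\beta)=h\operatorname{Leb}\{s:\hat A'(s)=0\}+\int\varphi_\theta(\beta)\,\mu(d\theta).$$
The bound $0\le\varphi(\beta)\le1+\sqrt2|\beta|$ justifies Fubini's theorem, so $\Delta p=\Xi$.

The Poincaré–Lelong formula states that $2\pi\mathcal N_n=\Delta\log|Z_n|$. Therefore
$$\int f\,d\mathcal N_n-\frac n{2\pi}\int f\,d\Xi=\frac1{2\pi}\int\big(\log|Z_n(\beta)|-np(\beta)\big)\Delta f(\beta)\,d\sigma\,d\tau .$$
Minkowski's inequality and the locally uniform $L^q$ bound of Theorem 2 give the stated estimate.

Take $q=4$. The left side exceeds $\varepsilon n$ in modulus with probability $O(n^{-2}\log^2n)$, which is summable. Applying the Borel–Cantelli lemma to a countable convergence-determining family of test functions gives almost sure vague convergence.

**(b)** Near a point of the positive real axis, $\Xi_\theta$ consists only of its part on the segments $|\sigma|+|\tau|=\theta$. Its density on these segments is positive when $\tau\ne0$. This gives the assertion about supports.

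The arcs and segments carrying $\Xi_\theta$ form the level set $\{\sqrt{2\lambda(\beta)}=\theta\}$, up to four points. Also, $|\nabla\sqrt{2\lambda}|=\sqrt2$ almost everywhere. By the coarea formula, their mixture under $\mu'(\theta)\,d\theta$ has density $\sqrt2|\beta|\mu'(\sqrt2|\beta|)$ on $\{|\tau|>|\sigma|\}$ and $2|\tau|\mu'(|\sigma|+|\tau|)$ on $\{|\tau|<|\sigma|\}$. The area parts contribute $2\mu((2|\sigma|,\sqrt2|\beta|))$, which vanishes unless $|\tau|>|\sigma|$.

**(c)** We have $V_k\le a_*H_k$ for all $k$ and $n$. As a function of $\beta$, the quantity $J(a_*)$ of Section 5.3 is continuous. It is negative on $\Omega$, because $\lambda=\inf_{1<r\le2}\gamma(r)/(1-1/r)$.

On a compact subset of $\Omega$ we thus have $J(a_*)\le-\eta$ for some $\eta>0$. Applying (9) with the minimizing $r$ gives, on that subset,
$$\mathbb E|Z_n/\mathbb EZ_n|\le1+C\sum_{k\ge1}e^{-\eta hk}.\tag{21}$$

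The set $\Omega$ is bounded, open and star-shaped about $0$. Let $\Phi$ map the unit disc conformally onto $\Omega$, with $\Phi(0)=0$. Choose $0<R_1<R_2<1$ with $\Gamma\subset\Phi(\{|z|\le R_1\})$. The function $\Psi_n=(Z_n/\mathbb EZ_n)\circ\Phi$ is analytic, and $\Psi_n(0)=1$. Jensen's formula and $\log y\le y$ give
$$\mathcal N_n(\Gamma)\log\frac{R_2}{R_1}\le\frac1{2\pi}\int_0^{2\pi}|\Psi_n(R_2e^{i\alpha})|\,d\alpha .$$
By (21), the expectation of the right side is bounded uniformly in $n$. ∎
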